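\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\newtheorem{Convention}[Theorem]{Convention}
\numberwithin{equation}{section}

\newcommand{\cA}{\mathcal{A}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cX}{\mathcal{X}}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\ASpec}{ASpec}
\DeclareMathOperator{\ASupp}{ASupp}
\DeclareMathOperator{\KGdim}{KGdim}
\DeclareMathOperator{\gldim}{gl.dim}
\DeclareMathOperator{\projdim}{proj.dim}
\DeclareMathOperator{\cprojdim}{c.proj.dim}
\DeclareMathOperator{\varDaExt}{D_{\alpha}\mathbb{E}xt}

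\title{Left exact functors and extension groups between atoms}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kanda proved that a localizing subcategory of a locally noetherian Grothendieck category is closed under injective envelopes exactly when the first extension groups from the atoms outside its support to the atoms inside it vanish. We give a short proof, which applies equally to Serre subcategories of noetherian abelian categories. It rests on the observation that a left exact functor which is nonzero on a noetherian object is nonzero on an atom. The same method gives Kanda's results on the global dimension and on the projective dimensions of atoms.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Many properties of a localizing subcategory can be read off from its support. The model is the following work of Gabriel:

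\begin{Theorem}[Gabriel \cite{Gab}]\label{thm:gabriel}
For a commutative noetherian ring $R$, the localizing subcategories of $\Mod R$ are classified by the specialization-closed subsets of $\Spec R$, and all of them are closed under injective envelopes.
\end{Theorem}

The classification extends to every locally noetherian Grothendieck category $\cG$. Herzog \cite{Her} and Krause \cite{Kra} expressed it through the Ziegler spectrum. Kanda \cite{Kan12}, building on Storrer \cite{Sto}, expressed it through the atom spectrum $\ASpec\cG$. The second half of Theorem~\ref{thm:gabriel} does not extend, which raises a question: \emph{Which open subsets of the spectrum come from subcategories closed under injective envelopes?} For earlier work over noetherian rings, see Papp \cite{Pap}. Kanda introduced extension groups between atoms and gave the following answer \cite[Theorems~1.3 and~7.2]{Kan18}:

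\begin{Theorem}[Kanda; see Theorem~\ref{thm:main}]\label{thm:intro}
For a locally noetherian Grothendieck category $\cG$, taking atom supports identifies the poset of localizing subcategories closed under injective envelopes with the poset of open subsets $\Phi\subset\ASpec\cG$ such that $\Ext^{1}_{\cG}(\alpha,\beta)=0$ whenever $\alpha\notin\Phi$ and $\beta\in\Phi$.
\end{Theorem}

The purpose of this paper is to simplify the proof. The difficulty is that $\Ext^{1}_{\cG}(\alpha,\beta)$ is an inverse limit, which may vanish even if its terms do not. The proof in \cite{Kan18}, the only one we know of, overcomes this in stages. It shows that $\Ext^{i}_{\cG}(\alpha,-)$ commutes with direct limits. It then finds an inverse system with surjective transition maps, whose nontriviality is recorded by a ``virtual dual'' over the residue field of $\alpha$. Finally it compares surjective systems with constant ones by means of limit points in $\ASpec\cG$ (see \cite[Propositions~3.6 and~6.2, Theorem~6.4, and Corollaries~6.5 and~6.6]{Kan18}).

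We replace these stages by one remark. If $\alpha$ lies outside the support of a localizing subcategory $\cX$, then \emph{$\Ext^{1}_{\cG}(\alpha,-)$ is left exact on $\cX$}. A smallest quotient on which a left exact functor survives is automatically monoform, and the functor is constant on its nonzero subobjects (Lemma~\ref{lem:key}). So a constant nonzero inverse system appears at once. The resulting proof uses only the definitions and the exact sequence for $\Hom$ and $\Ext^{1}$. The known classification of subcategories is needed only to phrase the result as a bijection.

Several ingredients are due to Kanda. The translation between essential extensions and the groups $\Ext^{1}_{\cG}(\alpha,N)$ follows \cite[Lemma~7.1]{Kan18}. Noetherian induction is used to find monoform objects in \cite[Lemma~4.2]{Kan12} and \cite[Propositions~3.7 and~6.2]{Kan18}. The connecting map that gives our left exactness also appears in the proof of \cite[Theorem~6.4]{Kan18}. Our contribution is to restrict the functor to $\cX$ and to pass to a noetherian object before forming any extension group, after which Lemma~\ref{lem:key} does all the remaining work.

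The proof of Theorem~\ref{thm:intro} is complete at the end of section~\ref{sec:main}. Section~\ref{sec:dim} is a supplement, in which the same choice of quotient gives the two dimension theorems \cite[Theorems~1.4 and~1.6]{Kan18}. We do not revisit the results of \cite{Kan18} on noetherian algebras and spectral spaces.

\section{Preliminaries}

\begin{Convention}\label{conv}
Throughout, $\cA$ and $\cX$ are of one of the following two kinds:
\begin{enumerate}
\item $\cA$ is a locally noetherian Grothendieck category and $\cX$ is a localizing subcategory, that is, a Serre subcategory closed under direct sums.
\item $\cA$ is a noetherian abelian category (skeletally small, with all objects noetherian) and $\cX$ is a Serre subcategory.
\end{enumerate}
In both cases every object is the sum of its noetherian subobjects, and it belongs to $\cX$ as soon as all of these do. We write $\Hom$ and $\Ext^{i}$ for the groups of morphisms and of Yoneda extensions in $\cA$.
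\end{Convention}

\subsection{Atoms and supports}

\begin{Definition}[\cite{Sto,Kan12}]
A nonzero object $H$ is \emph{monoform} if, for every $0\neq L\subset H$, no nonzero subobject of $H$ embeds in $H/L$. Two monoform objects are equivalent if they have a common nonzero subobject up to isomorphism. The class $\overline{H}$ of $H$ is called an \emph{atom}, and the atoms form the set $\ASpec\cA$.

The \emph{atom support} $\ASupp M$ of an object $M$ consists of the classes of its monoform subquotients. The open subsets of $\ASpec\cA$ are the unions of atom supports. We put $\ASupp\cX:=\bigcup_{M\in\cX}\ASupp M$.
\end{Definition}

\begin{Remark}\label{rem:monoform}
We recall two elementary facts from \cite[section~2]{Kan12}, with their proofs.
\begin{enumerate}
\item Nonzero subobjects of a monoform object $H$ are monoform, directly from the definition. Any two of them meet nontrivially, since $L\cap L'=0$ would embed $L'$ in $H/L$.
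\item Every noetherian object $M\neq 0$ has a monoform subobject. Indeed, take $K\subset M$ maximal such that some nonzero $H\subset M/K$ embeds in $M$. A proper quotient of $H$ is a subobject of $M/K'$ for some $K'\supsetneq K$, so it has no nonzero subobject in common with $H$.
\end{enumerate}
\end{Remark}

Since $\cX$ is closed under subquotients, the definitions give, for monoform $H$,
\begin{equation}\label{eq:support}
\overline{H}\in\ASupp\cX\iff\text{some nonzero subobject of $H$ belongs to $\cX$.}
\end{equation}

\begin{Theorem}[{\cite[Theorems~4.3 and~5.5]{Kan12}; see also \cite{Her,Kra}}]\label{thm:class}
In either case of Convention~\ref{conv}, the map $\cX\mapsto\ASupp\cX$ is an isomorphism from the poset of all such subcategories $\cX$ to the poset of open subsets of $\ASpec\cA$.
\end{Theorem}

\subsection{Extension groups}

\begin{Definition}[\cite{Kan15,Kan18}]
For atoms $\alpha=\overline{H}$ and $\beta=\overline{B}$ and an object $N$, put
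\[
\Ext^{i}(\alpha,N):=\varinjlim_{0\neq H'\subset H}\Ext^{i}(H',N),
\qquad
\Ext^{i}(\alpha,\beta):=\varprojlim_{0\neq B'\subset B}\Ext^{i}(\alpha,B').
\]
For $i=0$ we write $\Hom$. The inverse system is \emph{eventually constant} if the representative $B$ can be chosen so that all the maps $\Ext^{i}(\alpha,B')\to\Ext^{i}(\alpha,B)$ are bijective. Its limit is then $\Ext^{i}(\alpha,B)$.
\end{Definition}

By Remark~\ref{rem:monoform}~(1), the index sets are directed, and replacing $H$ or $B$ by a nonzero subobject amounts to taking a cofinal subset. Hence the groups are independent of the representatives up to isomorphism. Direct limits of abelian groups are exact, so the functors $\Ext^{i}(\alpha,-)$ send short exact sequences to long exact sequences.

\section{Closure under injective envelopes}\label{sec:main}

Let $F$ be an additive functor with values in abelian groups, and let $N$ be a noetherian object with $F(N)\neq 0$. Choose $K\subset N$ maximal subject to $F(N/K)\neq 0$. Then $Q:=N/K$ satisfies
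\begin{equation}\label{eq:minimal}
F(Q)\neq 0\qquad\text{and}\qquad F(Q/L)=0\quad\text{for all $0\neq L\subset Q$.}
\end{equation}
For left exact functors this has a strong consequence:

\begin{Lemma}\label{lem:key}
Let $F$ be a covariant left exact functor from $\cX$ to abelian groups, and let $N\in\cX$ be noetherian with $F(N)\neq 0$. Then $N$ has a monoform quotient $Q$ such that $F(Q)\neq 0$ and $F(L)\to F(Q)$ is bijective for all $0\neq L\subset Q$.
\end{Lemma}

\begin{proof}
Take $Q$ as in \eqref{eq:minimal}. For $0\neq L\subset Q$, the exact sequence
\[
0\to F(L)\to F(Q)\to F(Q/L)=0
\]
gives the bijectivity. Thus $F$ is nonzero on every nonzero subobject of $Q$, whereas by left exactness it is zero on every subobject of $Q/L$. Hence $Q$ is monoform.
\end{proof}

\begin{Lemma}\label{lem:equiv}
For $\Phi:=\ASupp\cX$, the following are equivalent:
\begin{enumerate}
\item $\cX$ is closed under essential extensions.
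\item $\Ext^{1}(\alpha,N)=0$ whenever $\alpha\notin\Phi$ and $N\in\cX$.
\item $\Ext^{1}(\alpha,\beta)=0$ whenever $\alpha\notin\Phi$ and $\beta\in\Phi$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Recall that an extension $0\to N\to E\to M\to 0$ splits over some nonzero subobject of $M$ if and only if a nonzero subobject of $E$ meets $N$ trivially, that is, if and only if $N$ is not essential in $E$.

(1)$\Rightarrow$(2): Let $\alpha=\overline{H}\notin\Phi$ and $N\in\cX$. An element of $\Ext^{1}(\alpha,N)$ is represented by an extension $0\to N\to E\to H'\to 0$ with $0\neq H'\subset H$. By \eqref{eq:support} we have $H'\notin\cX$, so $E\notin\cX$, and (1) shows that $N$ is not essential in $E$. The extension therefore splits over a nonzero subobject of $H'$, so the element is zero.

(2)$\Rightarrow$(3): Each $\beta\in\Phi$ has a representative in $\cX$, and for this representative all terms of the inverse system vanish.

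(3)$\Rightarrow$(1): Suppose that an object $E\notin\cX$ has an essential subobject $N\in\cX$. Some noetherian $E'\subset E$ lies outside $\cX$, and $N\cap E'$ is essential in $E'$. So we may assume that $E$ is noetherian. After enlarging $N$, we may also assume that $N$ is maximal among the subobjects of $E$ lying in $\cX$. Then $E/N$ is nonzero, and it has no nonzero subobject in $\cX$ because $\cX$ is closed under extensions. Choose a monoform $H\subset E/N$. By \eqref{eq:support}, $\alpha:=\overline{H}\notin\Phi$. Since $N$ is essential, the extension $0\to N\to E\to E/N\to 0$ splits over no nonzero subobject of $H$. Hence
\[
\Ext^{1}(\alpha,N)\neq 0.
\]

Let $X\in\cX$ and $0\neq H'\subset H$. Since $H'\notin\cX$, every morphism $H'\to X$ has a nonzero kernel, on which it restricts to zero. Thus $\Hom(\alpha,X)=0$. By the long exact sequence, $\Ext^{1}(\alpha,-)$ is left exact on $\cX$. Lemma~\ref{lem:key} now provides a monoform quotient $Q$ of $N$ such that $\beta:=\overline{Q}\in\Phi$ satisfies
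\[
\Ext^{1}(\alpha,\beta)=\varprojlim_{0\neq L\subset Q}\Ext^{1}(\alpha,L)\cong\Ext^{1}(\alpha,Q)\neq 0.
\]
So (3) fails.
\end{proof}

\begin{Theorem}[Theorem~\ref{thm:intro}]\label{thm:main}
Let $\mathcal{O}$ be the poset of open subsets $\Phi\subset\ASpec\cA$ such that $\Ext^{1}(\alpha,\beta)=0$ whenever $\alpha\notin\Phi$ and $\beta\in\Phi$.
\begin{enumerate}
\item If $\cA$ is a locally noetherian Grothendieck category, then $\ASupp$ maps the poset of localizing subcategories closed under injective envelopes isomorphically onto $\mathcal{O}$.
\item If $\cA$ is a noetherian abelian category, then $\ASupp$ maps the poset of Serre subcategories closed under essential extensions isomorphically onto $\mathcal{O}$.
\end{enumerate}
\end{Theorem}

\begin{proof}
Restrict the isomorphism of Theorem~\ref{thm:class} using Lemma~\ref{lem:equiv}. In (1), closure under injective envelopes is the same as closure under essential extensions, because the injective envelope of $N$ is an essential extension in which every essential extension of $N$ embeds.
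\end{proof}

\begin{Remark}
Two further equivalent conditions are listed in \cite[Lemma~7.1]{Kan18}. They require, for all $\alpha\notin\Phi$ and $\beta\in\Phi$, that the system defining $\Ext^{1}(\alpha,\beta)$ is not eventually constant with nonzero limit, or that its virtual dual (Definition~\ref{def:dim}) vanishes. Our proof covers these as well. Both follow from condition (2) of Lemma~\ref{lem:equiv}, and both are violated by the constant nonzero system constructed when (1) fails.
\end{Remark}

\section{Global dimension and projective dimensions of atoms}\label{sec:dim}

In this section we apply the choice \eqref{eq:minimal} to half exact functors. For $\alpha=\overline{H}$, composition makes $k(\alpha):=\Hom(\alpha,H)$ a skew field, and the functors $\Ext^{i}(\alpha,-)$ take values in right $k(\alpha)$-modules (see \cite[sections~3 and~4]{Kan15}). Put $D_{\alpha}:=\Hom_{k(\alpha)}(-,k(\alpha))$.

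\begin{Definition}[{\cite[Definitions~4.1 and~6.7]{Kan18}}]\label{def:dim}\leavevmode
\begin{enumerate}
\item The \emph{virtual dual} of $\Ext^{i}(\alpha,\beta)$, where $\beta=\overline{B}$, is
\[
\varDaExt^{i}(\alpha,\beta):=\varinjlim_{0\neq B'\subset B}D_{\alpha}\Ext^{i}(\alpha,B').
\]
\item $\projdim\alpha$ is the supremum of the $i$ with $\Ext^{i}(\alpha,-)\neq 0$.
\item $\cprojdim\alpha$ is the supremum of the $i$ such that, for some $\beta$, the system defining $\Ext^{i}(\alpha,\beta)$ is eventually constant with nonzero limit. (The value $i=0$ qualifies, with $\beta=\alpha$.)
\end{enumerate}
\end{Definition}

\begin{Remark}\label{rem:reduce}
We need two standard reductions, which are trivial unless $\cA$ is a Grothendieck category.
\begin{enumerate}
\item If $\Ext^{i}(-,N)\neq 0$, then it is nonzero on a noetherian object. This is clear for $i=0$. For $i\geq 1$ it follows by dimension shifting from Baer's criterion: $J$ is injective if $\Ext^{1}(M,J)=0$ for all quotients $M$ of the members of a generating set \cite[Chapter~V]{Ste}.
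\item If $\Ext^{i}(\alpha,-)\neq 0$, then it is nonzero on a noetherian object. Indeed, for noetherian $M$ the functor $\Hom(M,-)$ commutes with direct limits, and direct limits of injectives are injective \cite[Chapter~V]{Ste}. Using functorial injective resolutions, we see that $\Ext^{i}(M,-)$ commutes with direct limits. The same then holds for $\Ext^{i}(\alpha,-)$, since $\alpha$ has a noetherian representative.
\end{enumerate}
\end{Remark}

The proof of the next result is a shortened form of the argument of \cite[Propositions~3.7 and~4.6]{Kan18}.

\begin{Theorem}[{Kanda \cite[Theorem~1.4]{Kan18}}]
The global dimension $\gldim\cA$ is the supremum of the $i$ such that $\varDaExt^{i}(\alpha,\beta)\neq 0$ for some atoms $\alpha$ and $\beta$.
\end{Theorem}

\begin{proof}
Let $F$ be a contravariant half exact functor that is nonzero on a noetherian object, and take $Q$ as in \eqref{eq:minimal}. Then $F(Q)\to F(L)$ is injective for all $0\neq L\subset Q$. Hence $\varinjlim_{0\neq H'\subset H}F(H')\neq 0$ for any monoform $H\subset Q$.

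Suppose that $\Ext^{i}(-,N)\neq 0$. By Remark~\ref{rem:reduce}~(1), we may take $F=\Ext^{i}(-,N)$, which yields $\alpha$ with $\Ext^{i}(\alpha,N)\neq 0$. By Remark~\ref{rem:reduce}~(2), we may next take $F=D_{\alpha}\Ext^{i}(\alpha,-)$, which yields $\beta$ with $\varDaExt^{i}(\alpha,\beta)\neq 0$. Conversely, if $\Ext^{i}$ vanishes on all pairs of objects, then so does every virtual dual in degree $i$.
\end{proof}

Let $\cN$ be the category of noetherian objects of $\cA$. Put $\cN_{-1}:=0$, and for $d\geq 0$ let $\cN_{d}$ consist of the objects of $\cN$ that have finite length in $\cN/\cN_{d-1}$. When the Krull-Gabriel dimension $\KGdim\cA$ is finite, it is the least $d$ with $\cN_{d}=\cN$ (see \cite[Chapter~IV]{Gab}).

\begin{Theorem}[{Kanda \cite[Theorem~1.6]{Kan18}}]
Every atom $\alpha$ satisfies
\[
\projdim\alpha\leq\cprojdim\alpha+\KGdim\cA.
\]
\end{Theorem}

\begin{proof}
We may assume that $c:=\cprojdim\alpha$ and $\KGdim\cA$ are finite. By Remark~\ref{rem:reduce}~(2), it is enough to show that $\Ext^{i}(\alpha,-)$ vanishes on $\cN_{d}$ for all $i>c+d$. We use induction on $d$, the case $d=-1$ being trivial.

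Let $d\geq 0$ and $i>c+d$, and suppose that $F:=\Ext^{i}(\alpha,-)$ is nonzero on $\cN_{d}$. Take $Q\in\cN_{d}$ as in \eqref{eq:minimal}. Among the monoform subobjects of $Q$, choose $B$ of least length in $\cN/\cN_{d-1}$. The map $F(B)\to F(Q)$ is surjective, so $F(B)\neq 0$. Every nonzero $B'\subset B$ has the same length as $B$, so $B/B'\in\cN_{d-1}$. By induction, both $\Ext^{i-1}(\alpha,B/B')$ and $\Ext^{i}(\alpha,B/B')$ vanish, and hence $F(B')\to F(B)$ is bijective. The system defining $\Ext^{i}(\alpha,\overline{B})$ is thus constant and nonzero. This gives $i\leq c$, a contradiction.
\end{proof}

\end{document}
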